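\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathscr W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[A bi-conformal Riemann mapping theorem]{A Riemann Mapping Theorem in Space\\ for Deformations of Bi-conformal Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain in $\R^3$ is a bi-conformal ball if it is the image of the unit ball under a homeomorphism which lies in $\W^{1,3}$ together with its inverse. We consider domains whose closure is a topological $3$-cell, uniformly at all scales. Such a domain is shown to be a bi-conformal ball whenever the Assouad and upper Minkowski dimensions of its boundary add up to less than $5$. This covers all boundaries of Assouad dimension below $5/2$ and all boundaries of finite area. The constants $5$ and $5/2$ are sharp. The mapping is assembled from solutions of nonlinear Beltrami equations, one for each scale.
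\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\BB\subset\R^3$ is the unit ball, $\DD\subset\C$ is the unit disk, and $\Y\subset\R^3$ is a bounded domain.

\subsection{The Mapping Problem}
A Sobolev homeomorphism $h$ of $\BB$ onto $\Y$, with Sobolev inverse $f=h^{-1}$, has \emph{bi-conformal energy} if
\[
\int_\BB|Dh(x)|^3\,dx+\int_\Y|Df(y)|^3\,dy<\infty .
\]
When such a map exists we call $\Y$ a \emph{bi-conformal ball}. Iwaniec, Onninen and Zhu \cite{IOZ} proposed these maps, which model reversible elastic deformations, as a setting for the Riemann mapping problem in space. Their problem P3 asks for conditions on the domains that guarantee existence. They answered it for a family of model singularities: a ball with an inward cusp of width comparable to $\exp(-t^{-\alpha})$ is a bi-conformal ball exactly when $\alpha<3$.

Our purpose is to prove a general existence theorem. The boundary may be singular at every point, and no parametrization of it is given.

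\subsection{Quasiballs}
Bounded quasiconformal images of $\BB$ are bi-conformal balls. The study of such \emph{quasiballs} goes back to Gehring and V\"ais\"al\"a \cite{GV}; see \cite{Va} for cylinders and \cite{Me} for fractal examples. Bonk and Kleiner \cite{BK} showed that Ahlfors $2$-regular, linearly locally contractible spheres have quasisymmetric parametrizations.

Above dimension $2$ no theorem of this kind holds. For $1<d<2$ let $\Omega_d\subset\C$ be the von Koch snowflake domain whose boundary has dimension $d$, and put
\[
\Y_d=\Omega_d\times(0,1).
\]
The lateral surface of $\Y_d$ is Rickman's rug, which has no quasisymmetric parametrization \cite{Tu}. Hence the uniform domain $\Y_d$ is never a quasiball.

For Sobolev homeomorphisms with prescribed boundary values there are precise results in the plane \cite{KO,KOX}. In space, Hencl, Koski and Onninen \cite{HKO} constructed Sobolev homeomorphic extensions when the target is the round ball. Our difficulty is different: the target is rough, the boundary map has to be found, and the inverse must be controlled as well.

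\subsection{Uniformly Tame Cells}
A family of embeddings between metric spaces is called \emph{uniform} if the maps and their inverses have a common modulus of continuity.

\begin{definition}\label{def}
The domain $\Y$ is a \emph{uniformly tame cell} if the pair $(\overline\Y,\Y)$ is homeomorphic to $(\overline\BB,\BB)$ and the following holds for some $r_\circ>0$. For every $z\in\partial\Y$ and $0<r\le r_\circ$ there is an embedding $e=e_{z,r}\colon\overline\DD\times[0,1]\to\overline\Y$ with
\[
e(0,0)=z,\quad e^{-1}(\partial\Y)=\overline\DD\times\{0\},\quad \overline\Y\cap B(z,r)\subset e\big(\DD\times[0,1)\big),
\]
such that the rescaled maps $r^{-1}e_{z,r}$ form a uniform family.
\end{definition}

In words, $\overline\Y$ is a topological manifold with boundary, and its charts do not deteriorate under magnification. The modulus of continuity is arbitrary. The class contains all Lipschitz cells and is preserved by quasiconformal maps of $\R^3$. It also contains every $\Y_d$, see Section \ref{sec:sharp}.

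\subsection{Main Result}
The Assouad dimension $\dim_AS$ of a set $S$ is the infimum of those $Q$ for which, with some $C$, each $S\cap B(z,R)$ can be covered by $C(R/r)^Q$ balls of any radius $r<R$. The upper Minkowski dimension is denoted by $\dim_MS$. For bounded sets, $\dim_MS\le\dim_AS$.

\begin{theorem}[Main Theorem]\label{main}
Let $\Y\subset\R^3$ be a uniformly tame cell with
\begin{equation}\label{dim}
\dim_A\partial\Y+\dim_M\partial\Y<5 .
\end{equation}
Then $\Y$ is a bi-conformal ball. More precisely, there are $p>3$ and a homeomorphism $h$ of $\overline\BB$ onto $\overline\Y$, locally bi-Lipschitz in $\BB$, such that $h\in\W^{1,p}(\BB,\R^3)$ and $h^{-1}\in\W^{1,p}(\Y,\R^3)$.
\end{theorem}

\begin{corollary}\label{cor}
A uniformly tame cell is a bi-conformal ball if its boundary has Assouad dimension less than $5/2$, or if it has finite area $\mathcal H^2(\partial\Y)$.
\end{corollary}

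Uniformity cannot be omitted, since the cuspy balls of \cite{IOZ} are cells with boundary of finite area. The dimension bounds cannot be relaxed either.

\begin{theorem}\label{sharp}
The domain $\Y_{3/2}$ is a uniformly tame cell whose boundary has Assouad and Minkowski dimension $5/2$. No homeomorphism of $\BB$ onto $\Y_{3/2}$ belongs to $\W^{1,3}(\BB,\R^3)$.
\end{theorem}

Thus passing from quasiconformal maps to bi-conformal energy moves the critical dimension of the boundary from $2$ to exactly $5/2$. We do not claim that \eqref{dim} is necessary for an individual domain, and our proof is specific to three dimensions.

\subsection{The Method}
At scale $\lambda^{-k}$, with $\lambda$ large, we replace $\partial\Y$ by a smooth sphere $M_k$, magnified so that this scale has unit size. We look for compatible diffeomorphisms $f_k\colon M_k\to\partial\BB$. The $k$-th layer of $\Y$ then contributes about
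\[
\lambda^{-3k}\int_{M_k}K_{f_k}\qquad\text{and}\qquad\int_{M_k}|Df_k|^3
\]
to the energies of $h$ and $f$, where $K$ denotes distortion. The first integral favors conformal maps and the second favors Lipschitz maps.

The two demands are reconciled in Proposition \ref{step}. We construct a Lipschitz map $M_{k+1}\to M_k$ with nonnegative Jacobian and use its complex dilatation, slightly reduced, as a Beltrami coefficient. The coefficient is switched off wherever the derivative of the \emph{solution} is large. The resulting map $F$ has moderate distortion and satisfies $|DF|^3\le\frac12J_F$ pointwise. Both properties can be iterated.

\section{Prerequisites}

For a sense-preserving map of surfaces we write $K_F=|DF|^2/J_F$, where $|DF|$ is the operator norm. In conformal metrics, $|DF|=|\partial F|+|\bar\partial F|$ and $J_F=|\partial F|^2-|\bar\partial F|^2$. We use \cite{AIM} for planar quasiconformal maps and linear Beltrami equations.

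\subsection{Uniform Manifolds}
A metric space $V$ is a \emph{uniform $n$-manifold} if, for some $r_1>0$, there is a uniform family of embeddings of the closed unit $n$-ball into $V$, one for each $x\in V$, which send $0$ to $x$ and the open ball onto a set containing $B(x,r_1)$. A quantity is \emph{definite} if it depends only on the constants and moduli of continuity in the hypotheses. Two observations will be used repeatedly.
\begin{itemize}
\item[(U1)] For small $r$, an $r$-separated set in $V$ can be colored with a definite number of colors so that points of equal color are more than $20r$ apart.
\item[(U2)] By invariance of domain, a uniform embedding between uniform $n$-manifolds maps $B(x,\rho)$ over a ball of definite radius about the image of $x$. One radius serves for all embeddings sufficiently close to the given one.
\end{itemize}

The following deformation theorem is due to Edwards and Kirby \cite[Theorem 5.1]{EK}. Its Lipschitz part is due to Sullivan \cite{Su}, in the quantitative form of Tukia and V\"ais\"al\"a \cite[\S3]{TV}.

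\begin{lemma}\label{EK}
Given $n$ and $\rho,\eps>0$, there is $\eta>0$ with the following property. Let $A\subset\R^n$ be compact, $\diam A\le10$, and let $\gamma$ embed the $\rho$-neighborhood of $A$ in $\R^n$, moving points less than $\eta$. Then $\gamma|_A$ extends to a homeomorphism $\hat\gamma$ of $\R^n$ moving points less than $\eps$. If $\gamma$ ranges over a uniform family, so does $\hat\gamma$. If $\gamma$ is locally $L$-bi-Lipschitz, then $\hat\gamma$ can be chosen $L'$-bi-Lipschitz with $L'=L'(n,\rho,\eps,L)$.
\end{lemma}

In the sources $A$ is fixed, and $\hat\gamma$ has compact support and depends continuously on $\gamma$. Enlarging $A$ to a union of small dyadic cubes leaves finitely many cases up to translation. The assertion on uniform families follows from continuity and the Arzel\`a--Ascoli theorem.

We need a version of the approximation theorem of \cite[\S7]{TV} in which the domain is a manifold. The proof follows their method, which goes back to Carleson \cite{Ca}.

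\begin{lemma}\label{approx}
Let $n\in\{2,3\}$, let $V$ be a uniform $n$-manifold, and let $V'$ be either $\R^n$ or a proper subdomain with its quasihyperbolic metric. Let $\{x_i\}\subset V$ be $r$-separated, with $r$ as in {\rm(U1)}, and write $O(s)=\bigcup_iB(x_i,sr)$. Fix $1<s'<s\le2$. Suppose that $\phi_i\colon B(x_i,sr)\to\R^n$ is a uniform family of charts with locally $L$-bi-Lipschitz transition maps, that $H\colon O(s)\to V'$ is a uniform embedding, and that the images of $B(x_i,sr)$ under $\phi_i$ and $H$ have diameter less than $1$.

Then for each $\eps>0$ there is a uniform embedding $g\colon O(s')\to V'$ within distance $\eps$ of $H$ such that all $g\circ\phi_i^{-1}$ are locally $L'$-bi-Lipschitz. For given $\eps$, the constant $L'$ and the moduli of $g$ are definite.
\end{lemma}

\begin{proof}
Let $O_\nu(s)$ be the union of the balls of the first $\nu$ colors. We prove the assertion for $O_\nu$, for all $s'$ and $\eps$, by induction on $\nu$. Take $s'<s_1<s_2<s$. Let $g$ be an approximation on $O_{\nu-1}(s_2)$ with an accuracy $\eta$ to be chosen.

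Consider $x_i$ of color $\nu$. If $V'\ne\R^n$, rescale it so that $H(x_i)$ has distance $1$ from the boundary. For $n\le3$, embeddings of open subsets of $\R^n$ can be approximated by piecewise linear embeddings \cite{Mo}. So there is an embedding $g_i$ of $B(x_i,s_2r)$ which is $\eta$-close to $H$ and bi-Lipschitz in the chart $\phi_i$. Its constant is definite for given $\eta$. Indeed, by (U2) the maps $H\circ\phi_i^{-1}$ need only be approximated on dyadic polyhedra from a finite list, and on each polyhedron they form a precompact family up to translation. Finitely many approximants therefore suffice.

Let $A$ be the closure of $g_i\big(B(x_i,s_1r)\cap O_{\nu-1}(s_1)\big)$. By (U2), $\gamma=g\circ g_i^{-1}$ is defined on the $\rho$-neighborhood of $A$, with $\rho$ independent of small $\eta$. It moves points at most $C\eta$. For small $\eta$, Lemma \ref{EK} lets us replace $g_i$ by $\hat\gamma\circ g_i$, which agrees with $g$ on the overlap.

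These maps combine to a map of $O_\nu(s_1)$ as close to $H$ as we please. Two points of $O_\nu(s')$ with nearby images are then close to each other, so they lie well inside one of the pieces. Hence the map is a uniform embedding of $O_\nu(s')$.
\end{proof}

\subsection{Planar Mappings}
We recall the Rad\'o--Kneser--Choquet theorem of Alessandrini and Nesi \cite{AN} and the Schauder estimate of Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski \cite{ACFJK}.

\begin{lemma}\label{RKC}
Let $\Omega\subset\C$ be a Jordan domain and $\sigma$ a measurable function between two positive constants. Suppose that $w\in\mathscr C(\overline\Omega,\R^2)\cap\W^{1,2}_{\rm loc}$ solves $\operatorname{div}(\sigma\nabla w)=0$ and maps $\partial\Omega$ homeomorphically onto the boundary of a convex domain. Then $w$ is a homeomorphism.
\end{lemma}

\begin{lemma}\label{Schauder}
Let $\mathcal H\colon\DD\times\C\to\C$ be $\varkappa$-Lipschitz in the second variable, $\varkappa<1$, with $\mathcal H(z,0)=0$ and $|\mathcal H(z,\zeta)-\mathcal H(z',\zeta)|\le A|z-z'|^\alpha|\zeta|$. Every solution $\Gamma\in\W^{1,2}(\DD)$ of $\Gamma_{\bar z}=\mathcal H(z,\Gamma_z)$ satisfies
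\[
\|D\Gamma\|_{\mathscr C^\gamma(\frac12\DD)}\le C\|D\Gamma\|_{\mathscr L^2(\DD)},
\]
where $\gamma>0$ and $C$ depend only on $\varkappa$, $A$ and $\alpha$.
\end{lemma}

Finally we need a stability property of conformal maps.

\begin{lemma}\label{rigid}
Given $E$ and $\tau>0$, there is $\eta>0$ with the following property. Let $\phi$ be a sense-preserving homeomorphism of $\DD$ onto itself with $\phi(0)=0$. Suppose that a continuous $v\in\W^{1,2}(\DD,\C)$ satisfies
\[
|v-\phi|\le\eta,\qquad\int_\DD|v_{\bar z}|^2\le\eta,\qquad\int_\DD|Dv|^2\le E .
\]
Then $\phi$ differs from a rotation by at most $\tau$ on $(1-\tau)\DD$.
\end{lemma}

\begin{proof}
Take $\phi_j,v_j$ with $\eta_j\to0$. A subsequence of $v_j$ converges weakly in $\W^{1,2}$ to a holomorphic function $v=\sum c_nz^n$ with $|v|\le1$. The traces converge in $\mathscr L^2$, so $|v|=1$ a.e.\ on $\partial\DD$.

By the Courant--Lebesgue lemma, each point of a compact subset of $\DD$ is the center of a circle of radius between $s$ and $\sqrt s$ on which $v_j$ oscillates by at most $C\log^{-1/2}(1/s)$. As $\phi_j$ is a homeomorphism, its oscillation inside the circle exceeds this by at most $2\eta_j$. Hence $\phi_j\to v$ locally uniformly. So $v(0)=0$, $v$ is not constant, and $v$ is univalent by a degree argument. Now
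\[
\sum_{n\ge1}n|c_n|^2=\pi^{-1}\area v(\DD)\le1=\sum_{n\ge1}|c_n|^2 ,
\]
so $v$ is a rotation.
\end{proof}

\section{Surfaces and Collars}

Let $\Y$ be a uniformly tame cell, scaled so that $r_\circ=1$. Put $S=\partial\Y$ and orient it. All constants and moduli in this section are independent of the scale $r\in(0,1]$.

\begin{lemma}\label{surf}
For each $r$ the sphere $S$ carries a positively oriented complex structure and a smooth conformal metric, together denoted by $M(r)$, such that:
\begin{enumerate}
\item the identity maps $(S,r^{-1}|\cdot|)\to M(r)$ form a uniform family;
\item each point is the center of a holomorphic chart onto $2\DD$ in which the metric is $e^{2w}|dz|^2$, with uniform bounds for $w$ and for each of its derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $(S,r^{-1}|\cdot|)$ are uniform $2$-manifolds. Take a small definite $\rho$, a maximal $\rho$-separated set $\{x_j\}$ colored as in (U1), and uniform charts $\phi_j$ on the balls $B(x_j,10\rho)$.

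We make the transition maps bi-Lipschitz, one color at a time. Suppose this is done for the earlier colors on balls of radius $s\rho$, where $1<s\le2$. Let $x_j$ have the next color and take $1<s''<s'<s$. Apply Lemma \ref{approx} to $H=\phi_j$, using the earlier balls centered within $5\rho$ of $x_j$. This gives $g$ on $O(s')$. Apply Lemma \ref{EK} to $\gamma=g\circ\phi_j^{-1}$ and $A=\phi_j(\overline{O(s'')})$, and replace $\phi_j$ by $\hat\gamma\circ\phi_j$. The charts remain uniform, and on balls of radius $s''\rho$ the new transition maps are locally bi-Lipschitz with a definite constant.

After the last color, reflect charts where needed to make them positively oriented. At each point take the conformal structure of the chart of least color containing it. This measurable structure has bounded dilatation in every chart. Composing the charts with normalized solutions of the corresponding Beltrami equations, we get a uniform holomorphic atlas.

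Choose from it, by restriction and rescaling, charts $\psi_j$ onto $3\DD$ with bounded overlap such that the sets $\psi_j^{-1}(\DD)$ cover $S$. Let $\chi\ge0$ be a fixed smooth function, supported in $2\DD$ and equal to $1$ on $\DD$. The metric $\sum_j\chi(\psi_j)|d\psi_j|^2$ has the required properties by the estimates of Cauchy and Koebe.
\end{proof}

On each $M(r)$ fix charts $\psi_j$ as in (2), and write $sD_j=\psi_j^{-1}(s\DD)$. We choose them so that the disks $\frac18D_j$ cover the surface and each $2D_j$ meets a bounded number of the others.

\begin{lemma}\label{isotopy}
There is $\eps_\circ>0$ such that every homeomorphism $g$ of $M(r)$ moving points at most $\eps_\circ$ admits an isotopy $I_s$ with $I_0={\rm id}$ and $I_1=g$ which moves points a bounded distance. If $g$ ranges over a uniform family, so do the maps $(y,s)\mapsto(I_s(y),s)$.
\end{lemma}

\begin{proof}
Color the disks $2D_j$ with $\nu_\circ$ colors so that disks of equal color are disjoint. Fix $\frac12=s_0>\dots>s_{\nu_\circ}=\frac14$, and let $A_\nu(s)$ be the union of the closed disks $\overline{sD_j}$ of the first $\nu$ colors. Put $g_0=g$, and suppose $g_{\nu-1}$ is the identity on $A_{\nu-1}(s_{\nu-1})$.

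In each chart of color $\nu$, apply Lemma \ref{EK} to the embedding which equals $g_{\nu-1}$ near $\overline{s_\nu D_j}$ and is the identity near $\partial D_j\cup(A_{\nu-1}(s_\nu)\cap D_j)$. The extension restricts to a homeomorphism of $\overline{D_j}$ fixing the boundary. Together these define a homeomorphism $\hat g_\nu$ of $M(r)$, and $g_\nu=\hat g_\nu^{-1}g_{\nu-1}$ is the identity on $A_\nu(s_\nu)$.

All steps are possible if $\eps_\circ$ is small, whatever the modulus of continuity of $g$. In the end $g=\hat g_1\cdots\hat g_{\nu_\circ}$. Apply Alexander's isotopy $z\mapsto s\,\hat g_\nu(z/s)$ in each disk.
\end{proof}

Attach an outer collar to $\overline\Y$ by setting $Z=(\overline\Y\times\{0\})\cup(S\times[0,1])$. We identify $\overline\Y$ with $\overline\Y\times\{0\}$.

\begin{lemma}\label{collar}
There are homeomorphisms $\Pi_r$ of $Z$ onto $\overline\Y$, forming a uniform family when distances in $\R^3$ are divided by $r$, such that
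\begin{enumerate}
\item $\Pi_r(x,1)=x$ on $S$, and $|\Pi_r(x,s)-x|\le Cr$ on $Z$;
\item $\Pi_r(y)=y$ if $\dist(y,S)\ge r$;
\item $\dist(\Pi_r(\overline\Y),S)\ge cr$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow Connelly's proof of the collar theorem \cite{Co}. Choose $\kappa>0$ so that $e_{z,r}$ always maps $\kappa\overline\DD\times[0,\kappa]$ into $B(z,r/2)$. The set $e_{z,r}(\kappa\DD\times\{0\})$ contains $S\cap B(z,cr)$. So there are charts $e_i=e_{z_i,r}$ and a $C/r$-Lipschitz partition of unity $\{\chi_i\}$ on $S$ subordinate to these sets. Color the $z_i$ with boundedly many colors, points of equal color being more than $2r$ apart.

Let $s_\nu$ be the sum of the $\chi_i$ of the first $\nu$ colors, and put
\[
Z_\nu=\overline\Y\cup\{(x,s)\in S\times[0,1]:s\le s_\nu(x)\}.
\]
For $z_i$ of color $\nu$ and $x=e_i(u,0)$, $|u|\le\kappa$, the arcs $e_i(\{u\}\times[0,\kappa])$ and $\{x\}\times[0,s_\nu(x)]$ form a single arc, parametrized by $[-\kappa,s_\nu(x)]$. Compress it affinely onto $[-\kappa,s_{\nu-1}(x)]$ and fix all other points. This defines uniform homeomorphisms $Z_\nu\to Z_{\nu-1}$, whose composition is $\Pi_r$. Properties (1) and (2) are clear. Property (3) follows from uniformity, because $\overline\Y$ and $S\times\{1\}$ are at distance $1$ in $Z$.
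\end{proof}

\section{From One Scale to the Next}

Assume that $\dim_AS<Q<3$ and fix $q$ with $Q-2<q<1$. For $\lambda>1$ put
\[
M=M(r),\qquad N=M(r/\lambda).
\]
These are two smooth structures on the same set $S$. In this section $C$ and $c$ are independent of $r$ and $\lambda$, while $C_\lambda$ may depend on $\lambda$ but not on $r$. How large $\lambda$ must be never depends on $r$. The disks $D_j$ and charts $\psi_j$ are those of $M$.

Since $N$ is a length space, Lemma \ref{surf} gives $|x-y|\le Cr\lambda^{-1}(1+d_N(x,y))$. Hence for each $\eps>0$ there is $c_\eps>0$ such that, for all large $\lambda$,
\begin{equation}\label{coarse}
d_N(x,y)\le c_\eps\lambda\quad\Longrightarrow\quad d_M(x,y)\le\eps .
\end{equation}
Moreover, $2D_j$ has Euclidean diameter at most $Cr$, so
\begin{equation}\label{count}
2D_j\ \text{ is covered by $C\lambda^Q$ unit balls of $N$.}
\end{equation}

\begin{proposition}\label{step}
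Let $\eps>0$. For all large $\lambda$ there is a sense-preserving $\mathscr C^2$-diffeomorphism $F\colon N\to M$ with $d_M(F(x),x)\le\eps$ and
\begin{equation}\label{key}
K_F\le\lambda^q,\qquad K_F\,|DF|\le\tfrac12,\qquad|(DF)^{-1}|+|\nabla DF|\le C_\lambda .
\end{equation}
\end{proposition}

\subsection{A Lipschitz Map with Nonnegative Jacobian}
The next proof fills in cells by solving Dirichlet problems, as in the approximation of Sobolev homeomorphisms \cite{IKO}.

\begin{lemma}\label{lip}
For each $\eta>0$ there is $L$ such that, for all large $\lambda$, some $L/\lambda$-Lipschitz map $U\colon N\to M$ satisfies $d_M(U(x),x)\le\eta$ and $J_U\ge0$ a.e.
\end{lemma}

\begin{proof}
The surface $M$ has bounded geometry. So it has a triangulation of mesh less than $\eta/3$ which is bi-Lipschitz equivalent to a complex of unit equilateral triangles, with constant depending only on $\eta$ and $\Y$; see for instance \cite{BDG}. We use this equilateral metric on $M$. By \eqref{coarse} there is $R=c(\eta)\lambda$ such that sets of $N$-diameter at most $R$ have diameter less than $1/100$.

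We first modify the edges. Let $e=[y,y']$ be an edge with midpoint $m$, and let $d_e$ be the $N$-distance to the half edge $[y,m]$. Let $x$ be the last point of $[m,y']$ at which $d_e=R$. Let $\gamma$ be a shortest $N$-geodesic from $x$ to $[y,m]$, ending at $x'$. Put
\[
e^*=[y,x']\cup\gamma\cup[x,y'].
\]
The function $d_e$ vanishes on the first part, increases strictly to $R$ on the second, and exceeds $R$ after $x$. So $e^*$ is a simple arc, and
\[
u=y+\min\{1,d_e/R\}\,(y'-y)
\]
maps it monotonically onto $e$.

The geodesic $\gamma$ meets both halves of $e$, so it lies within $1/50$ of $m$. By the Schoenflies theorem, a homeomorphism supported in the $1/10$-disks about the midpoints carries each $e$ to $e^*$. It carries the triangles $\Delta$ to closed Jordan regions $\Delta^*$ which tile $N$.

Regard $\Delta$ as a subset of $\R^2$. The map $u\colon\partial\Delta^*\to\partial\Delta$ is $1/R$-Lipschitz for $d_N$. This is clear on each arc, and for points more than $R$ apart. Two points on different arcs at $N$-distance at most $R$ are both near the common vertex, where $u$ is constant. Extend $u$ to $N$ so that $\|Du\|\le\ell=2/R$, in the Hilbert--Schmidt norm.

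For $n=1,2,\dots$ let $w_n$ minimize
\[
\int_{\operatorname{int}\Delta^*}\|Dw\|^2+n\big(\|Dw\|-\ell\big)_+^2
\]
over $u+\W_0^{1,2}$. Then $\operatorname{div}(\sigma\nabla w_n)=0$ with a scalar $1\le\sigma\le1+n$, and this equation is conformally invariant. Jordan domains are regular for it. So $w_n$ is continuous up to the boundary, and it takes values in $\Delta$ by the maximum principle.

Approximate $u|_{\partial\Delta^*}$ uniformly by sense-preserving homeomorphisms onto $\partial\Delta$ and solve the equation with the same $\sigma$. The solutions have nonnegative Jacobian by Lemma \ref{RKC}. They tend to $w_n$ uniformly, and in $\W^{1,2}_{\rm loc}$ by Caccioppoli's inequality. Hence $J_{w_n}\ge0$.

Let $U$ be a weak subsequential limit of $w_n$. Comparison with $u$ gives $\|DU\|\le\ell$, and weak continuity of Jacobians gives $J_U\ge0$. The zero extension of $U-u$ is $2\ell$-Lipschitz on $N$. So $U\colon\Delta^*\to\Delta$ is $3\ell$-Lipschitz and equals $u$ on $\partial\Delta^*$. The pieces combine to a $3\ell$-Lipschitz map of $N$. On the arcs $e^*$ its Jacobian vanishes a.e., by the area formula.
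\end{proof}

The dilatation of $U$ is only measurable. We trade it for a smooth one.

\begin{lemma}\label{smooth}
In Lemma \ref{lip} the condition $J_U\ge0$ can be replaced by the following. There is a smooth Beltrami differential $\mu_\circ$ on $N$, vanishing near some point, with $|\mu_\circ|\le1$ and $\|\mu_\circ\|_{\mathscr C^2}\le C_\lambda$, such that $\mathcal E=\bar\partial U-\mu_\circ\partial U$ satisfies
\begin{equation}\label{error}
\int_B|\mathcal E|^2\le\lambda^{-8}\qquad\text{for every unit ball }B\subset N .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta>0$ be small. The $1$-Lipschitz maps $u\colon\overline\DD\to\C$ with $u(0)=0$ and $J_u\ge0$ form a precompact set in the uniform norm. Choose a finite $\beta$-net $\{u_i\}$ within this set. As $|\bar\partial u_i|\le|\partial u_i|$, there are smooth $\mu_i$ with $|\mu_i|\le1$ and $\int_\DD|\bar\partial u_i-\mu_i\partial u_i|^2\le\beta$.

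Take coordinate disks of $N$ with bounded overlap whose halves cover $N$. On each disk the map of Lemma \ref{lip}, read in a chart of $M$, is within $C\beta L/\lambda$ of a \emph{model}, namely a translate of some $CL\lambda^{-1}u_i$. Let $\chi$ be a cutoff function supported in $\DD$, equal to $1$ on $(1-\beta)\DD$, with $|\nabla\chi|\le2/\beta$. Go through the disks in turn, replacing the current map by
\[
\chi\cdot(\text{model})+(1-\chi)\cdot(\text{current map}).
\]
Do the same with the differentials $\mu_i$, starting from zero.

Each point is affected boundedly many times. So the map stays within $C\beta L/\lambda$ of the original one, and it stays $CL/\lambda$-Lipschitz. Outside the annuli $1-\beta\le|z|\le1$ the final pair agrees locally with a model pair. These annuli have area at most $C\beta$ in a unit ball. Finally cut the differential off in one disk of radius $\beta$. Once $\lambda\ge L$, the integral in \eqref{error} is at most $C\beta$. Take $\beta=c\lambda^{-8}$ and rename $L$ and $\eta$.
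\end{proof}

\subsection{Proof of Proposition \ref{step}}
The parameters are chosen in the following order: a small $\tau$, then a small $\eta$, which determines $L$, and last a large $\lambda$. Let $U$ and $\mu_\circ$ be given by Lemma \ref{smooth}, and put
\[
K=\tfrac12\lambda^q,\qquad\varkappa=\frac{K-1}{K+1},\qquad a_\circ=\lambda^{-(1+q)/2}.
\]

\smallskip\noindent\emph{Step 1. The equation.}
By \eqref{coarse}, unit balls of $N$ are small in $M$. So there is a partition of unity $\{\chi_j\}$, smooth on $N$ with bounded derivatives, such that $\chi_j$ is supported in $\frac14D_j$. Identify $N$ conformally with the Riemann sphere so that $\mu_\circ$ has compact support $\Sigma\subset\C$. Let $\sigma|dz|$ be the length element of $N$.

Given a quasiconformal map $G$ of the sphere, let $R_j$ map $G(D_j)$ conformally onto $\DD$ so that $\Gamma_j=R_j\circ G$ vanishes at the center of $D_j$. The quantity
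\[
a=\sum_j\chi_j|\partial\Gamma_j|=\varrho_G\,|G_z|,\qquad\text{where }\ \varrho_G=\sigma^{-1}\sum_j\chi_j\,|R_j'\circ G|,
\]
measures the derivative of $G$ after local normalization.

Fix a smooth $\theta\colon[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$, $\theta=0$ on $[4,\infty)$ and $|(t\theta(t))'|\le1$. We claim that some quasiconformal $G$ solves
\begin{equation}\label{beltrami}
G_{\bar z}=\mu\,G_z,\qquad\mu=\varkappa\,\theta(a/a_\circ)\,\mu_\circ .
\end{equation}

For a continuous $\varrho\ge0$ on $\Sigma$, the function
\[
\mathcal H_\varrho(z,\zeta)=\varkappa\,\mu_\circ(z)\,\theta\big(\varrho(z)|\zeta|/a_\circ\big)\,\zeta
\]
is $\varkappa$-Lipschitz in $\zeta$. We use the classical method for nonlinear Beltrami equations \cite[Chapter 8]{AIM}. Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms. By the contraction principle, $\omega=\mathcal H_\varrho(z,1+\mathcal S\omega)$ has a unique solution in $\mathscr L^2(\C)$, and it depends continuously on $\varrho$. The map $G^\varrho=z+\mathcal C\omega$ satisfies $G_{\bar z}=\mathcal H_\varrho(z,G_z)$. It is therefore the principal solution of a linear Beltrami equation whose coefficient is bounded by $\varkappa$ and supported in $\Sigma$.

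Such principal solutions form a compact family of homeomorphisms. On this family $G\mapsto\varrho_G\in\mathscr C(\Sigma)$ is continuous, by Carath\'eodory's kernel theorem. So $\varrho\mapsto\varrho_{G^\varrho}$ is a continuous self-map of the nonnegative cone of $\mathscr C(\Sigma)$ with precompact range. Schauder's fixed point theorem proves the claim.

\smallskip\noindent\emph{Step 2. The maps $\Gamma_j$ are close to the charts of $M$.}
We apply Lemma \ref{rigid} to
\[
\phi=\psi_j\circ\Gamma_j^{-1},\qquad v=\psi_j\circ U\circ\Gamma_j^{-1}.
\]
Clearly $|v-\phi|\le C\eta$. Write $\mu=s\mu_\circ$ with $0\le s\le\varkappa$. The chain rule gives
\[
\int_\DD|\bar\partial v|^2\le C\int_{D_j}\frac{|\bar\partial U-\mu\,\partial U|^2}{1-|\mu|^2}
\le\frac{CL^2}{\lambda^2}\int_{D_j}\frac{(1-s)^2}{1-|\mu|^2}+CK\int_{D_j}|\mathcal E|^2 ,
\]
where the integrals over $D_j$ use the area of $N$. Where $a\le a_\circ$ we have $s=\varkappa$, so the last quotient is at most $1/K$. Where $a>a_\circ$, we use $1-s\le1-|\mu|^2$ and Jensen's inequality to get
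\[
\frac{(1-s)^2}{1-|\mu|^2}\le(1-|\mu|^2)\frac{a^2}{a_\circ^2}\le a_\circ^{-2}\sum_i\chi_iJ_{\Gamma_i}.
\]
Each $J_{\Gamma_i}$ has integral $\pi$, and boundedly many indices $i$ occur on $D_j$. With \eqref{count} and \eqref{error} we obtain
\[
\int_\DD|\bar\partial v|^2\le CL^2\big(\lambda^{Q-2-q}+\lambda^{q-1}\big)+C\lambda^{-4},
\]
which tends to $0$ as $\lambda\to\infty$.

Next we bound the energy of $v$. The map $U$ has degree one, so $\int_N(\xi\circ U)J_U=\int_M\xi$ for continuous $\xi$. Take $0\le\xi\le1$ equal to $1$ on $\frac54D_j$ and supported in $\frac32D_j$. Since $J_U\ge-|DU|\,|\mathcal E|$, it follows that $\int_{D_j}|J_U|\le C$ for large $\lambda$. Now $|\partial v|^2=J_v+|\bar\partial v|^2$ gives $\int_\DD|Dv|^2\le C$, with $C$ independent of $\eta$ and $L$.

Thus Lemma \ref{rigid} applies when $\eta$ is small and $\lambda$ is large. After rotating $R_j$, the map $\phi$ is $\tau$-close to the identity on $(1-\tau)\DD$. Consequently
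\begin{equation}\label{close}
|\Gamma_j-\psi_j|\le\tau\qquad\text{on }\tfrac34D_j .
\end{equation}

\smallskip\noindent\emph{Step 3. The map $F$.}
Let $x\in\frac12D_i\cap\frac12D_j$. On a disk of definite radius about $\Gamma_j(x)$, the map $\Gamma_i\circ\Gamma_j^{-1}=R_i\circ R_j^{-1}$ is holomorphic and $C\tau$-close to $\psi_i\circ\psi_j^{-1}$. By Cauchy's estimates, the derivatives of any fixed order are $C\tau$-close as well. In particular
\begin{equation}\label{compare}
C^{-1}a\le|\partial\Gamma_j|\le Ca\qquad\text{on }\tfrac12D_j .
\end{equation}

Let $\chi\ge0$ be smooth, equal to $1$ on $\frac14\DD$ and supported in $\frac13\DD$. Define $F(x)$ as the Riemannian center of mass in $M$ of the points $\psi_i^{-1}(\Gamma_i(x))$, with weights $\chi(\Gamma_i(x))$. All points of positive weight are $C\tau$-close to $x$. So $F$ is well defined, and $d_M(F(x),x)\le C\tau\le\eps$.

The center of mass depends smoothly on the points and the weights, and for coinciding points it is that point. Hence near $\frac18D_j$ we have $F=T_j\circ\Gamma_j$, where $T_j$ is $C\tau$-close to $\psi_j^{-1}$ in $\mathscr C^2$. For small $\tau$ this gives
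\begin{equation}\label{FG}
K_F\le2\,\frac{1+|\mu|}{1-|\mu|}\le\lambda^q,\qquad|DF|\le Ca .
\end{equation}

\smallskip\noindent\emph{Step 4. Regularity.}
Let $x\in\frac18D_j$, and let $z\in2\DD$ be the chart of $N$ centered at $x$. For large $\lambda$ its domain has $M$-diameter at most $\tau$. In this chart $\Gamma=\Gamma_j$ solves
\[
\Gamma_{\bar z}=\varkappa\,\mu_\circ(z)\,\theta\big(\varrho(z,\Gamma)\,|\Gamma_z|/a_\circ\big)\,\Gamma_z .
\]
Here $\varrho(z,w)$ is the sum $\sum_i\chi_i(z)|(\Gamma_i\circ\Gamma_j^{-1})'(w)|$ divided by the length density of $N$. By Step 3 it is smooth, with bounded derivatives, and bounded away from zero.

Being bounded and $K$-quasiconformal, $\Gamma$ has H\"older and $\W^{1,2}$ bounds on $\DD$ that depend only on $\lambda$. Lemma \ref{Schauder} gives an interior $\mathscr C^{1,\gamma}$ bound. The difference quotients of $\Gamma$ then solve uniformly elliptic linear Beltrami equations with H\"older coefficients and H\"older right-hand side. The linear Schauder estimates give an interior $\mathscr C^2$ bound $C_\lambda$.

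It remains to bound the Jacobian from below. The connected set $\frac14D_j$ is covered by $C\lambda^Q$ balls of $N$ of a small definite radius. By local quasisymmetry, intersecting balls have $\Gamma_j$-images whose diameters are comparable up to $C_\lambda$. By \eqref{close} the whole image has diameter at least $1/4$. So each of these balls has image of diameter at least $1/C_\lambda$.

For fixed $\lambda$, the maps $\Gamma$ on $\frac12\DD$ thus form a precompact family in $\mathscr C^1$ with no constant limit. Every limit is a homeomorphic solution of a linear Beltrami equation with H\"older coefficient, so its Jacobian does not vanish. Hence $J_\Gamma(0)\ge1/C_\lambda$. This proves the third estimate in \eqref{key}. It also shows that $F$ is a local diffeomorphism between spheres, hence a diffeomorphism.

\smallskip\noindent\emph{Step 5. The product $K_F|DF|$.}
We keep the chart of Step 4. By \eqref{beltrami} and \eqref{compare}, $\Gamma$ is holomorphic on the open set where $|\Gamma_z|>C_1a_\circ$, for a suitable constant $C_1$. Therefore $\max\{|\Gamma_z|^2,C_1^2a_\circ^2\}$ is subharmonic, and it is at most $C_1^2a_\circ^2+J_\Gamma$. By \eqref{close} the set $\Gamma(\DD)$ has diameter at most $C\tau$. The mean value inequality yields
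\[
a(x)\le C(a_\circ+\tau).
\]
Where $a\le4a_\circ$, \eqref{FG} gives $K_F|DF|\le C\lambda^qa_\circ=C\lambda^{(q-1)/2}$. Elsewhere $\mu=0$, so $K_F\le2$ and $K_F|DF|\le C(a_\circ+\tau)$. Both bounds are less than $1/2$ when $\tau$ is small and $\lambda$ is large. \qed

\section{Proof of Theorem \ref{main}}

Choose $Q>\dim_AS$ and $m>\dim_MS$ with $Q+m<5$. Both numbers exceed $2$, because $S$ is a topological sphere. Choose $q$ with
\[
Q-2<q<3-m<1 .
\]
Fix $\lambda$ so large that Proposition \ref{step} holds with the $\eps_\circ$ of Lemma \ref{isotopy}, and that $\lambda>1/c$ in Lemma \ref{collar}. From now on constants may depend on $\lambda$, but not on the index $k$.

Put $M_k=M(\lambda^{-k})$, so that $\area M_k\le C\lambda^{mk}$. Let $F_k\colon M_{k+1}\to M_k$ be the maps of Proposition \ref{step}.

\subsection{Parametrizing the Surfaces}
Fix a diffeomorphism $f_0\colon M_0\to\partial\BB$, sense-preserving, and set $f_{k+1}=f_k\circ F_k$. Let $a_k\ge b_k$ be the singular values of $Df_k$. Distortion and operator norm are submultiplicative, so \eqref{key} gives
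\begin{equation}\label{iter}
\frac{a_k}{b_k}\le C\lambda^{qk},\qquad a_k\le\frac{a_k^2}{b_k}\le C2^{-k}.
\end{equation}
Define $t_k=c\,b_k\circ f_k^{-1}$ on $\partial\BB$, with $c$ chosen so that $t_0\le1/2$. Again by \eqref{key},
\begin{equation}\label{heights}
t_k/C_2\le t_{k+1}\le t_k/2
\end{equation}
for a constant $C_2$.

We claim that the $t_k$ are uniformly Lipschitz. Here the second inequality in \eqref{key} acts like a bunching condition in hyperbolic dynamics. Put $\mathcal N(g)=\sup|(Dg)^{-1}\nabla Dg|$. The chain rule gives
\[
\mathcal N(f_{k+1})\le\sup\big(K_{F_k}|DF_k|\big)\,\mathcal N(f_k)+\mathcal N(F_k)\le\tfrac12\mathcal N(f_k)+C ,
\]
so $\mathcal N(f_k)\le C$. Along a unit speed curve, write $Df_k$ in parallel frames as a matrix $A$. Then $(A^{-1})'=-(A^{-1}A')A^{-1}$ and $|A^{-1}A'|\le C$. Since $b_k=1/|A^{-1}|$, we get $|\nabla b_k|\le Cb_k$. As $|Df_k^{-1}|=1/b_k$, it follows that $|\nabla t_k|\le C$.

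\subsection{Layers in the Ball}
The ball $\BB$ is the union of the core $\{\rho\xi:0\le\rho\le1-t_0(\xi),\ \xi\in\partial\BB\}$ and the layers
\[
\mathbb L_k=\{(1-t)\xi:\ \xi\in\partial\BB,\ t_{k+1}(\xi)\le t\le t_k(\xi)\}.
\]
Define $\Theta_k\colon\mathbb L_k\to M_k\times[0,1]$ by
\[
\Theta_k\big((1-t)\xi\big)=\Big(f_k^{-1}(\xi),\ \frac{t_k(\xi)-t}{t_k(\xi)-t_{k+1}(\xi)}\Big).
\]
By \eqref{heights} and the Lipschitz bound for the heights,
\begin{equation}\label{theta}
|D\Theta_k|\le C/t_k,\qquad|D\Theta_k^{-1}|\le Ca_k .
\end{equation}

On the common boundary of two layers, the point $(x,0)\in M_{k+1}\times[0,1]$ corresponds to $(F_k(x),1)\in M_k\times[0,1]$. Let $V$ be the ball $\BB$ with the length element pulled back by $\Theta_k$ in each layer, and the Euclidean one in the core. The maps $F_k$ are uniformly bi-Lipschitz. So $V$ is a uniform $3$-manifold with uniformly bi-Lipschitz charts.

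\subsection{The Homeomorphism}
Write $P_k=\Pi_{\lambda^{-k}}$. By Lemma \ref{collar} the closed cells $P_k(\overline\Y)$ exhaust $\Y$, and $P_{k+1}$ is the identity on $P_k(\overline\Y)$.

Regarded as self-maps of $M_k$, the homeomorphisms $F_k^{-1}$ form a uniform family and move points at most $\eps_\circ$. Let $I^k_s$ be the isotopies from the identity to $F_k^{-1}$ given by Lemma \ref{isotopy}. Define $H$ on $\mathbb L_k$ by
\[
H\big(\Theta_k^{-1}(y,s)\big)=P_{k+1}\Big(P_k\big(I^k_s(y),s\big)\Big).
\]
This maps $\mathbb L_k$ homeomorphically onto $P_{k+1}(\overline\Y)\setminus P_k(\Y)$. The value at $(y,0)$ is $P_k(y)$ and the value at $(F_k(x),1)$ is $P_{k+1}(x)$, so the definitions agree on adjacent layers. Extend $H$ by coning to a homeomorphism of the core onto $P_0(\overline\Y)$.

We now have a homeomorphism of $V$ onto $\Y$. For $x=(1-t)\xi\in\mathbb L_k$ it satisfies
\begin{equation}\label{where}
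C^{-1}\lambda^{-k}\le\dist(H(x),S)\le|H(x)-f_k^{-1}(\xi)|\le C\lambda^{-k}.
\end{equation}
Give $\Y$ the quasihyperbolic metric $|dy|/\dist(y,S)$. By Lemmas \ref{isotopy} and \ref{collar} and by \eqref{where}, the restrictions of $H$ to the layers form a uniform family. In both $V$ and $\Y$, a sufficiently short path meets at most two consecutive pieces. So $H$ is a uniform homeomorphism.

Apply Lemma \ref{approx} with a maximal separated set in $V$. We obtain an embedding $h\colon V\to\Y$ within quasihyperbolic distance $1$ of $H$, which is locally bi-Lipschitz for these metrics with a single constant. It is open and proper, hence onto. It also satisfies \eqref{where}, with a larger $C$.

\subsection{Boundary Values}
We have $|f_{k+1}^{-1}-f_k^{-1}|\le C\lambda^{-k}$ on $\partial\BB$. On $S$ we have $|f_{k+1}-f_k|\le\eps_\circ\sup a_k\le C2^{-k}$. So both sequences converge uniformly, and their limits are mutually inverse homeomorphisms. By \eqref{where}, $h$ extends to a homeomorphism of $\overline\BB$ onto $\overline\Y$ with boundary values $\lim f_k^{-1}$.

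\subsection{The Two Energies}
The map $h\circ\Theta_k^{-1}$ multiplies lengths by a factor comparable to $\lambda^{-k}$. Let $p\ge3$. By \eqref{theta}, \eqref{heights} and \eqref{iter},
\begin{align*}
\int_{\mathbb L_k}|Dh|^p&\le C\lambda^{-pk}\int_{\partial\BB}t_k^{1-p}
\le C\lambda^{-3k}C_2^{(p-3)k}\int_{M_k}\frac{a_kb_k}{b_k^2}\\
&\le C\big(C_2^{\,p-3}\lambda^{q+m-3}\big)^k .
\end{align*}
For $f=h^{-1}$ we use $a_k^3\le C2^{-k}J_{f_k}$, which is the second part of \eqref{iter}:
\[
\int_{h(\mathbb L_k)}|Df|^p\le C\lambda^{(p-3)k}\int_{M_k}a_k^p\le C\Big(\frac{\lambda^{p-3}}{2}\Big)^k\int_{M_k}J_{f_k}.
\]
The last integral equals $4\pi$. Since $q+m<3$, both bounds are summable over $k$ when $p>3$ is close enough to $3$. On the core $h$ is bi-Lipschitz. Thus $h$ and $f$ are bounded, locally Lipschitz maps with $p$-integrable differentials. \qed

\section{Proof of Corollary \ref{cor}}

The first assertion follows from $\dim_M\le\dim_A$. For the second, we show that $\dim_AS<3$ and $\dim_MS\le2$.

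Let $e=e_{z,r}$, and let $\kappa$ be as in the proof of Lemma \ref{collar}. The point $e(0,\kappa)\in B(z,r/2)$ has distance at least $cr$ from $S$. So $S$ is porous, and $\dim_AS<3$ by \cite{Lu}.

For $r/2<s<r$, the set $\{u\in\DD:|e(u,0)-z|=s\}$ separates $\kappa\overline\DD$ from $\partial\DD$. So it contains a continuum of diameter at least $\kappa$, whose image has diameter at least $cr$. Hence $\mathcal H^1(S\cap\partial B(z,s))\ge cr$, and Eilenberg's coarea inequality gives $\mathcal H^2(S\cap B(z,r))\ge cr^2$. If $S$ has finite area, there are at most $Cr^{-2}$ disjoint balls of radius $r$ centered on $S$. Thus $\dim_MS\le2$, and \eqref{dim} holds. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

\subsection{The Domain}
The curve $\partial\Omega_d$ is an Ahlfors $d$-regular quasicircle. So both dimensions of $\partial\Y_d$ equal $d+1$, and every nondegenerate subarc of $\partial\Omega_d$ has positive $\mathcal H^d$-measure.

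Let $\Psi$ be a quasiconformal map of $\C$ which takes a square onto $\Omega_d$. Given a boundary point $(\Psi(u_0),s_0)$ of $\Y_d$ and a small $r$, choose $\rho$ with $\diam\Psi(B(u_0,\rho))=r$. By quasisymmetry, the maps
\[
(u,s)\mapsto r^{-1}\big(\Psi(u_0+\rho u),\ s_0+rs\big)
\]
form a uniform family on each bounded set, and they map a fixed ball over the unit ball about the image of the origin. The preimage of $r^{-1}\Y_d$ is a rectangular box with sides at least $1$. Such boxes have uniformly bi-Lipschitz boundary charts. Hence $\Y_d$ is a uniformly tame cell.

\subsection{The Nonexistence Part}
Let $d=3/2$, and suppose that a homeomorphism $h$ of $\BB$ onto $\Y_d$ lies in $\W^{1,3}$. Being a topological sphere, $\partial\Y_d$ is a neighborhood retract. A $\W^{1,3}$-homeomorphism of the ball onto a bounded domain with such a boundary extends continuously to $\overline\BB$, by \cite[Theorem 1.3]{IO}. The extension maps $\partial\BB$ onto $\partial\Y_d$.

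On almost every planar section of $\BB$ perpendicular to a coordinate axis, $h$ belongs to $\W^{1,3}$. Divide the boundary circle of such a section into $n$ equal arcs $\alpha_i$. They are sides of nonoverlapping curvilinear squares $E_i$ in the section, of size comparable to $1/n$. The inequalities of Morrey and Cauchy--Schwarz give
\[
\sum_i\big(\diam h(\alpha_i)\big)^{3/2}\le\frac C{\sqrt n}\sum_i\Big(\int_{E_i}|Dh|^3\Big)^{1/2}\le C\Big(\int_{\bigcup E_i}|Dh|^3\Big)^{1/2}.
\]
The right side tends to $0$ as $n\to\infty$. So the image of the circle has zero $\mathcal H^{3/2}$-measure.

Let $O\subset\partial\BB$ be the preimage of $\partial\Omega_d\times(0,1)$, a relatively open set. Let $g\colon O\to\partial\Omega_d$ be $h$ followed by the projection onto $\C$. Connected subsets of $\partial\Omega_d$ of zero $\mathcal H^{3/2}$-measure are points. So $g$ is constant on each arc in $O$ of almost every coordinate circle, and by continuity of every such circle.

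Near each point of the sphere, two of the three families of circles form a coordinate net. Hence $g$ is locally constant and takes only countably many values. This is impossible, because $g$ maps $O$ onto $\partial\Omega_d$. \qed

\end{document}
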